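\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\titleformat*{\section}{\normalsize\bfseries}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pc}{\preccurlyeq}
\newcommand{\sce}{\succcurlyeq}

\begin{document}

\title{Near-best approximation of piecewise analytic functions\\
on quasi-smooth arcs by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kryvonos proved that, for each $0<\sigma<1$, a piecewise analytic function on a
quasi-smooth arc has near-best polynomial approximants whose error is
$o(e^{-n^{\sigma}})$ away from the singular points. We give a short proof based on
duality and the maximum principle, with no polynomial kernels. It yields a single
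sequence that works for all $\sigma<1$, with the rate $\exp(-n/\log^{B}n)$.
\end{abstract}

\section{Introduction and main results}

A Jordan arc $\LL\subset\CC$ is \emph{quasi-smooth} if the length of each of its
subarcs is at most a fixed multiple of the distance between the ends of that subarc.
Let $z_1,\dots,z_m$ be consecutive points of such an arc, $z_1$ and $z_m$ being its
endpoints, and let $\LL^i$ be the closed subarc from $z_i$ to $z_{i+1}$. We study
continuous functions $f$ on $\LL$ of the form
\begin{equation}\label{f}
f=f_i\quad\text{on }\LL^i,\qquad i=1,\dots,m-1,
\end{equation}
where $f_i$ is analytic in a neighborhood of $\LL^i$ and, for some integers $k_i\ge0$,
\begin{equation}\label{order}
f_i-f_{i-1}\ \text{ has a zero of exact order $k_i+1$ at $z_i$},\qquad i=2,\dots,m-1.
\end{equation}
The set of singular points is $S:=\{z_2,\dots,z_{m-1}\}$. We assume that
$S\ne\emptyset$. Otherwise $f$ is analytic on $\LL$, and its best approximants
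already converge geometrically by the Bernstein--Walsh theorem.

Write $\|\cdot\|_E$ for the supremum norm on a set $E$, and put
\[
E_n(f):=\min_{\deg p\le n}\|f-p\|_{\LL}.
\]
Polynomials $P_n$ with $\deg P_n\le n$ are \emph{near-best} if
$\|f-P_n\|_{\LL}\le CE_n(f)$ with $C$ independent of $n$.

The best approximants themselves profit little from the analyticity of $f$ off $S$;
see Kro\'o and Saff \cite{KS}. On an interval, Saff and Totik \cite{ST} showed that
near-best approximants can converge much faster there. Related results for sets with
interior points are found in \cite{ST2,M,ShT,K2}. For quasi-smooth arcs, Kryvonos
\cite[Theorem~1]{K} obtained the rate $e^{-n^\sigma}$ off $S$ for any prescribed
$\sigma<1$. We give a simpler proof of her theorem, in the following slightly sharper
form.

\begin{theorem}\label{main}
Let $\LL$ be a quasi-smooth arc and let $f$ satisfy \eqref{f} and \eqref{order}. There
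are near-best polynomials $P_n$ and constants $B=B(\LL)$, $C=C(\LL,f)$ such that, for
every compact set $E\subset\LL\setminus S$ and all sufficiently large $n$,
\[
\|f-P_n\|_E\le C\,E_n(f)\exp(-n/\log^Bn).
\]
In particular, $\|f-P_n\|_E\,e^{n^\sigma}\to0$ for every such $E$ and every
$0<\sigma<1$.
\end{theorem}

The proof in \cite{K} builds $P_n$ from Dzyadyk's kernels and a damping factor. That
factor comes from mapping the arc and an attached cut onto three segments and
approximating this map by polynomials, at a rate supplied by a direct theorem on
continua. The comparison with $E_n(f)$ uses, in addition, a weighted growth estimate
for polynomials. None of these tools is needed here. We take for $P_n$ the best
approximant in a norm that gives a large weight to the points far from $S$. The dual
extremal measure may have a huge mass at those points. The main observation
(Lemma~\ref{key}) is that this mass does not affect the estimate of its Cauchy transform
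near $S$. The geometry of $\LL$ enters only through its finite length and the standard
distortion estimates of Lemma~\ref{geom}.

Several ingredients are borrowed. The Cauchy representation along cuts is that of
\cite[Chap.~5]{ABD} and \cite{K}. Lemma~\ref{lower} is a version of the lower bounds in
\cite[Theorem~5.2]{ABD} and \cite[Theorems~3 and~4]{K}, where a contour integral is also
used; we prove it with a different test function. Passing to Cauchy transforms of
annihilating measures is classical, as in the Hahn--Banach proof of Runge's theorem.
The iteration of the mean value inequality in Lemma~\ref{key} follows an idea of Domar
\cite{D}. We do not treat the separate result of \cite{K} on geometric convergence for
special arcs.

\section{Auxiliary results}

We write $A\pc A'$, or $A'\sce A$, if $A\le CA'$, and $A\asymp A'$ if $A\pc A'\pc A$.
The implied constants and the constants $c,C>0$ depend only on $\LL$ and $f$.
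Throughout, $n$ exceeds a threshold depending only on $\LL$ and $f$. Let $D(a,r)$ be the
open disc with center $a$ and radius $r$, and let
$d(\zeta):=\operatorname{dist}(\zeta,\LL)$.

Let $\Psi$ map $\Delta:=\{|w|>1\}\cup\{\infty\}$ conformally onto
$\overline{\CC}\setminus\LL$, with $\Psi(\infty)=\infty$. Koebe's one-quarter theorem,
applied to $\Psi$ and to $\Psi^{-1}$, gives
\begin{equation}\label{koebe}
\tfrac14\,d(\Psi(w))\le(|w|-1)\,|\Psi'(w)|\le4\,d(\Psi(w)),\qquad 1<|w|<\infty.
\end{equation}
For $0<\gamma\le1$ put $\eta_\gamma(s):=s^\gamma+s^{1/\gamma}$. We quote three classical
facts.
\begin{itemize}
\item[(Q1)] An arc each of whose subarcs has diameter at most a fixed multiple of the
distance between its ends is the image of $[-1,1]$ under a quasiconformal self-map of
$\CC$ (\cite{R}; see also \cite[Chap.~II, \S8]{LV}). This applies to $\LL$.
\item[(Q2)] A quasiconformal self-map of $\Delta$ fixing $\infty$ extends by reflection
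to a quasiconformal self-map of $\CC$ \cite[Chap.~I, \S8]{LV}.
\item[(Q3)] For each quasiconformal self-map $K$ of $\CC$ there are $\gamma\in(0,1]$ and
$C_K$ such that
\[
\frac{|K(x)-K(z)|}{|K(y)-K(z)|}\le C_K\,\eta_\gamma\Big(\frac{|x-z|}{|y-z|}\Big),
\qquad y\neq z.
\]
In particular, $K$ is H\"older continuous on bounded sets \cite[Chap.~3]{AIM}.
\end{itemize}

\begin{lemma}\label{geom}
The map $\Psi$ extends continuously to $|w|=1$, and for some
$\alpha=\alpha(\LL)\in(0,1]$
\begin{equation}\label{holder}
|\Psi(w)-\Psi(w')|\pc|w-w'|^\alpha,\qquad 1\le|w|,|w'|\le2.
\end{equation}
Each $a\in S$ has exactly two preimages on the unit circle. Near either preimage
$\tau$, the circle is mapped homeomorphically onto a neighborhood of $a$ in $\LL$, and
for $w,w'\in\overline\Delta\setminus\{\tau\}$ close to $\tau$
\begin{equation}\label{qs}
\frac{|\Psi(w)-a|}{|\Psi(w')-a|}\pc\eta_\alpha\Big(\frac{|w-\tau|}{|w'-\tau|}\Big).
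\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the map from (Q1), and let $Z(w):=(w+1/w)/2$, which maps $\Delta$ conformally
onto $\overline\CC\setminus[-1,1]$. By (Q2), $K:=Z^{-1}\circ H^{-1}\circ\Psi$ extends to
a quasiconformal self-map of $\CC$ preserving the unit circle. We have
$\Psi=H\circ Z\circ K$. The map $Z$ is Lipschitz on $|w|\ge1$. It covers $(-1,1)$ twice
by the unit circle, and it is bi-Lipschitz near each point of the circle other than
$\pm1$. All the assertions now follow by applying (Q3) to $H$ and $K$.
\end{proof}

Let $T:=\Psi^{-1}(S)$. If $\tau\in T$ and $\Psi(\tau)=z_i$, then $f\circ\Psi$ equals
$f_i\circ\Psi$ on one side of $\tau$ on the unit circle and $f_{i-1}\circ\Psi$ on the
other. Denote these two compositions by $g_\tau^+$ (counterclockwise side) and
$g_\tau^-$ (clockwise side). For a small fixed $\delta\in(0,1)$ both are defined on
\[
V_\tau:=\{w:\ 1\le|w|\le1+\delta,\ |\arg(w/\tau)|\le\delta\},
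\]
and the \emph{jump} $J_\tau:=g_\tau^+-g_\tau^-$ satisfies
$|J_\tau(w)|\asymp|\Psi(w)-z_i|^{k_i+1}$ there. Hence, by \eqref{qs} and with
$\beta:=\alpha/(1+\max_ik_i)$,
\begin{equation}\label{jump}
|J_\tau(w)|\pc|J_\tau(w')|\;\eta_\beta\Big(\frac{|w-\tau|}{|w'-\tau|}\Big),
\qquad w,w'\in V_\tau\setminus\{\tau\}.
\end{equation}
Put $\rho_n(\tau):=|J_\tau((1+1/n)\tau)|$. Taking one of the two points in \eqref{jump}
to be $(1+\delta)\tau$, we get
\begin{equation}\label{crude}
|J_\tau(w)|\pc|w-\tau|^\beta,\qquad \rho_n(\tau)\sce n^{-1/\beta}.
\end{equation}

The curves $\Psi([\tau,(1+\delta)\tau])$, $\tau\in T$, are rectifiable, because
$|\Psi'(w)|\pc(|w|-1)^{\alpha-1}$ on these segments by \eqref{koebe} and \eqref{holder}.
They cut the interior of the level curve $\Psi(\{|w|=1+\delta\})$ into $m-1$ Jordan
domains, the $i$th of which contains $\LL^i\setminus S$. If $\delta$ is small enough,
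then $f_i$ is analytic on the closure of the $i$th domain, by \eqref{holder}. Adding the
Cauchy integrals of the $f_i$ over the boundaries of these domains, we obtain, for
$z\in\LL\setminus S$,
\begin{equation}\label{cauchy}
2\pi i\,f(z)=\int_{|w|=1+\delta}\frac{g(w)\Psi'(w)}{\Psi(w)-z}\,dw
+\sum_{\tau\in T}\int_\tau^{(1+\delta)\tau}\frac{J_\tau(w)\Psi'(w)}{\Psi(w)-z}\,dw.
\end{equation}
Here $g$ is the bounded function equal to $f_i\circ\Psi$ on the arcs that correspond to
the $i$th domain. By \eqref{koebe} and \eqref{crude}, the integrands on the segments are
$O((|w|-1)^{\beta-1})$ uniformly in $z\in\LL$. Thus \eqref{cauchy} extends by continuity
to all $z\in\LL$, and it can be integrated against any finite measure on $\LL$.

\begin{lemma}\label{lower}
For every $\tau\in T$ we have $\rho_n(\tau)\pc E_n(f)$.
\end{lemma}

\begin{proof}
Write $\rho:=\rho_n(\tau)$, fix an integer $N>1/\beta$ (so $N\ge2$), and put
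\[
\varphi(w):=\frac{t^N}{(1+t)^{2N}\,w^n\,J_\tau(w)},\qquad t:=n\Big(\frac w\tau-1\Big).
\]
For $|w|\ge1$ we have $|1+t|\ge1$, and so $|1+t|\asymp1+|t|$. By \eqref{jump},
$1/|J_\tau(w)|\pc\rho^{-1}\eta_\beta(1/|t|)$. Therefore $\varphi$ is continuous on
$V_\tau$ with $\varphi(\tau)=0$, it is analytic inside $V_\tau$, and
\begin{equation}\label{phi}
|\varphi(w)|\pc\rho^{-1}(1+n|w-\tau|)^{-2}.
\end{equation}

Let $p$ be the best approximant to $f$ of degree at most $n$. By the maximum principle,
$|p(\Psi(w))w^{-n}|\le\|p\|_\LL\le2\|f\|_\LL$ for $|w|\ge1$. The segment
$[\tau,(1+\delta)\tau]$ divides $V_\tau$ into two halves. Apply Cauchy's theorem to
$(g_\tau^\pm-p\circ\Psi)\varphi$ on the respective halves and add the results. On the
common segment $p$ cancels. What remains there is $\int J_\tau\varphi\,dw$, whose
modulus is
\[
\frac1n\int_0^{n\delta}\frac{t^N\,dt}{(1+t)^{2N}(1+t/n)^n}
\ge\frac1n\int_0^1\frac{t^Ne^{-t}\,dt}{(1+t)^{2N}}\sce\frac1n.
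\]
On the unit circle $|g_\tau^\pm-p\circ\Psi|\le E_n(f)$, so by \eqref{phi} this part of
the boundary contributes $O(E_n(f)/(n\rho))$. On the other three sides of $V_\tau$ we
have $|t|\asymp n$ and $|J_\tau|\asymp1$, so they contribute $O(n^{-N})$. Hence
\[
\frac1n\pc\frac{E_n(f)}{n\rho}+\frac1{n^2},
\]
and the lemma follows for large $n$.
\end{proof}

We now set
\[
\ell:=\log n,\qquad r:=\ell^{-1},\qquad \lambda:=n\ell^{-6/\alpha},\qquad
F_n:=\{z\in\LL:\ \operatorname{dist}(z,S)\ge3r\}.
\]
For a complex measure $\mu$ on $\LL$, let $\|\mu\|$ be its total variation and
$\widehat\mu(\zeta):=\int(\zeta-z)^{-1}d\mu(z)$ its Cauchy transform. Clearly
$|\widehat\mu(\zeta)|\le\|\mu\|/d(\zeta)$.

\begin{lemma}\label{key}
Let $\mu_0$ and $\mu_1$ be measures on $\LL$ and $F_n$, respectively, with
$\|\mu_0\|\le1$ and $\|\mu_1\|\le e^\lambda$. Suppose that $\mu:=\mu_0+\mu_1$
annihilates all polynomials of degree at most $n$. Then
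$G(w):=\widehat\mu(\Psi(w))\Psi'(w)$ satisfies
\begin{align}
|G(w)|&\pc n e^{\lambda}|w|^{-n}, && |w|\ge1+1/n,\label{global}\\
|G((1+u)\tau)|&\pc u^{-1}e^{-nu/4}, && 0<u\le1,\ \tau\in T.\label{ray}
\end{align}
\end{lemma}

\begin{proof}
Since $\mu$ annihilates the polynomials of degree at most $n$, we have
$G(w)=O(w^{-n-2})$ at $\infty$. By \eqref{koebe}, $|G(w)|\le8ne^\lambda$ on the circle
$|w|=1+1/n$. The maximum principle for $w^nG(w)$ gives \eqref{global}.

Fix $\tau\in T$ and let $a:=\Psi(\tau)$. We claim that near $a$ the factor $e^\lambda$
can be dropped:
\begin{equation}\label{local}
|G(w)|\pc\frac1{|w|-1}\qquad\text{if }\ 1<|w|\le1+1/n\ \text{ and }\ \Psi(w)\in D(a,r).
\end{equation}
Put $\varepsilon:=\ell^{-5}$. Suppose that $\zeta=\Psi(w)\in D(a,3r)$ and
$d(\zeta)\ge\varepsilon$. Then $|w|\le2$, and $|w|-1\sce\ell^{-5/\alpha}$ by
\eqref{holder}. So \eqref{global} gives
\[
|G(w)|\pc n\exp\big(n\ell^{-6/\alpha}-cn\ell^{-5/\alpha}\big)\to0,
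\]
whence $|\widehat\mu(\zeta)|\le1/\varepsilon$ by \eqref{koebe}. Since also
$|\widehat\mu_0(\zeta)|\le1/\varepsilon$, we get
$|\widehat\mu_1(\zeta)|\le2/\varepsilon$.

The function $\widehat\mu_1$ is analytic in the whole disc $D(a,3r)$. Thus
\[
v:=\log^+\big(\varepsilon|\widehat\mu_1|/2\big)
\]
is subharmonic in this disc, and we have just seen that it vanishes outside the
$\varepsilon$-neighborhood of $\LL$. That neighborhood has area $O(\varepsilon)$,
because $\LL$ has finite length. Let $M(s)$ be the maximum of $v$ on $|\zeta-a|\le s$.
Then $M(2r)\le\lambda\le n$, since $|\widehat\mu_1|\le e^\lambda/r$ for
$|\zeta-a|\le2r$. Put $q:=\lceil\ell\rceil$ and $h:=r/q$, so that
$\varepsilon h^{-2}\asymp1/\ell$. The mean value inequality over discs of radius $h$
gives
\[
M(s)\le C\varepsilon h^{-2}M(s+h)\le e^{-1}M(s+h),\qquad r\le s\le2r-h.
\]
Applying this $q$ times, we find $M(r)\le ne^{-q}\le1$. That is,
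$|\widehat\mu_1|\le2e/\varepsilon$ in $D(a,r)$. If $w$ is as in \eqref{local} and
$\zeta=\Psi(w)$, then $d(\zeta)\le Cn^{-\alpha}\le\varepsilon$, and so
$|\widehat\mu(\zeta)|\le(1+2e)/d(\zeta)$. By \eqref{koebe}, this proves \eqref{local}.

For $u\le1/n$, estimate \eqref{ray} follows from \eqref{local} and \eqref{holder}. For
larger $u$ consider
\[
G_\tau(w):=G(w)\Big(\frac{w+\tau}2\Big)^n,
\]
which is analytic in $\Delta$, including $\infty$. On the circle $|w|=1+1/n$ the
parallelogram law gives $|w+\tau|^2\le4|w|^2-|w-\tau|^2$, and hence
\[
|G_\tau(w)|\le e\,|G(w)|\exp\big(-n|w-\tau|^2/32\big).
\]
If $\Psi(w)\in D(a,r)$, the right side is $O(n)$ by \eqref{local}. Otherwise
$|w-\tau|\sce\ell^{-1/\alpha}$ by \eqref{holder}, and by \eqref{global} the right side
is at most $Cn\exp(n\ell^{-6/\alpha}-cn\ell^{-2/\alpha})$, which is again $O(n)$. By the
maximum principle, $|G_\tau|\pc n$ outside this circle. For $1/n\le u\le1$ this yields
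\[
|G((1+u)\tau)|\pc n(1+u/2)^{-n}\le ne^{-nu/3}\pc u^{-1}e^{-nu/4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem 1}

For the finitely many $n$ below our threshold, let $P_n$ be the best approximant. For
larger $n$, let $P_n$ be a polynomial of degree at most $n$ that is nearest to $f$ in
the norm
\[
\|\psi\|_*:=\max\big\{\|\psi\|_\LL,\ e^\lambda\|\psi\|_{F_n}\big\},\qquad \psi\in C(\LL).
\]
The map $\psi\mapsto(\psi,e^\lambda\psi|_{F_n})$ is an isometry from this normed space
into the continuous functions on the disjoint union of $\LL$ and $F_n$. By the
Hahn--Banach and Riesz theorems, there is therefore a measure $\mu=\mu_0+\mu_1$
satisfying the hypotheses of Lemma~\ref{key} such that $\|f-P_n\|_*=\int f\,d\mu$.
Integrating \eqref{cauchy} against $\mu$, we obtain
\[
2\pi i\,\|f-P_n\|_*=\int_{|w|=1+\delta}g\,G\,dw
+\sum_{\tau\in T}\int_\tau^{(1+\delta)\tau}J_\tau\,G\,dw.
\]
We estimate the first integral by \eqref{global}, and the others by \eqref{ray} and
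\eqref{jump} with $w'=(1+1/n)\tau$:
\[
\|f-P_n\|_*\pc ne^\lambda(1+\delta)^{-n}
+\sum_{\tau\in T}\rho_n(\tau)\int_0^\infty\eta_\beta(nu)\,e^{-nu/4}\,\frac{du}u.
\]
The last integral is finite and does not depend on $n$. The first term is exponentially
small because $\lambda=o(n)$, so by \eqref{crude} it is absorbed by the sum.
Lemma~\ref{lower} now gives
\[
\|f-P_n\|_*\pc\sum_{\tau\in T}\rho_n(\tau)\pc E_n(f).
\]
In other words,
\[
\|f-P_n\|_\LL\pc E_n(f)\qquad\text{and}\qquad\|f-P_n\|_{F_n}\pc E_n(f)\,e^{-\lambda}.
\]
Every compact set $E\subset\LL\setminus S$ lies in $F_n$ for all large $n$. This proves
the theorem with $B=6/\alpha$; its last assertion holds because
$\lambda-n^\sigma\to\infty$ for each $\sigma<1$. \qed

\end{document}
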